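\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1:} }{\hfill$\Box$\par\medskip}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\mP{\mathrm{P}}
\def\mE{\mathrm{E}}
\def\cE{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\1{\mathbf{1}}

\begin{document}
\allowdisplaybreaks
\title{\Large\bf The extremal process of super-Brownian motion without moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a supercritical super-Brownian motion on $\R$ with finite mean and branching mechanism $\psi$, where $\psi(\infty)=\infty$. With no further assumption, we prove that $X_t-m(t)$ converges in law, for a deterministic $m(t)$, to a randomly shifted decorated Poisson random measure. This includes all cases in which the $L\log^2L$ condition fails and the derivative martingale degenerates. The supremum of the support, centered at $m(t)$, has a finite limit in law on survival if and only if $\psi$ satisfies the Keller--Osserman condition. We also show that Bramson's centering is correct exactly under the $L\log^2L$ condition, and we determine $m(t)$ up to a constant and $o(1)$ for a strictly larger class of mechanisms. These results extend those of Ren, Song and Zhang (Stoch. Proc. Appl. \textbf{137} (2021)) and Ren, Yang and Zhang (Electron. J. Probab. \textbf{29} (2024)).
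\end{abstract}

\noindent{\bf Keywords and Phrases}: Super-Brownian motion, extremal process, supremum of the support, KPP equation, Bramson correction.

\section{Introduction}

\subsection{Super-Brownian motion}

Consider a branching mechanism
$$\psi(\lambda)=-\alpha\lambda+\beta\lambda^2+\int_0^\infty(e^{-\lambda y}-1+\lambda y)\,n(dy),\qquad\lambda\ge0,$$
with $\alpha>0$, $\beta\ge0$, $\int_0^\infty(y\wedge y^2)\,n(dy)<\infty$ and $\psi(\infty)=\infty$. \emph{These are our only standing assumptions.} The strictly convex function $\psi$ has one positive zero $\lambda^*$. After rescaling time, space and mass, we may and do take $\alpha=\lambda^*=1$.

Let $\{X_t,\P_\mu\}$ be the super-Brownian motion on $\R$ with mechanism $\psi$ (see \cite{Li}), let $(\cF_t)$ be its filtration, and put $\P=\P_{\delta_0}$. We write $\cB_b^+$ for the bounded non-negative Borel functions on $\R$, $\mathcal C_c^+$ for those that are continuous with compact support, $\langle g,\mu\rangle=\int g\,d\mu$, and $\|\mu\|=\langle1,\mu\rangle$. For $g\in\cB_b^+$,
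$$\E_\mu e^{-\langle g,X_t\rangle}=e^{-\langle S_tg,\mu\rangle},$$
where $u(t,x)=S_tg(x)$ is the mild solution, with initial value $g$, of
\begin{equation}\label{KPP}
u_t=\tfrac12u_{xx}+f(u),\qquad f:=-\psi.
\end{equation}
For $g$ with values in $[0,\infty]$, $S_tg$ is defined by monotone convergence. The survival event $\cS:=\{\|X_t\|\not\to0\}$ has probability $1-e^{-1}$.

Radon measures on $\R$ carry the vague topology. The translate of $\mu$ by $a$ is denoted by $\cT_a\mu$ or $\mu+a$. We set $M(\mu):=\sup\{x:\mu(x,\infty)>0\}$, with $\sup\emptyset=-\infty$, and $M_t:=M(X_t)$.

\subsection{Maximal position and extremal process}

For branching Brownian motion, Bramson \cite{Bramson} proved under a moment condition that the maximum converges in law around
$$m_B(t):=\sqrt2t-\frac{3}{2\sqrt2}\log t.$$
Lalley and Sellke \cite{LS} expressed the limit through the derivative martingale. A\"id\'ekon et al.\ \cite{ABBS} and Arguin et al.\ \cite{ABK} obtained the limit of the whole configuration seen from $m_B(t)$. For branching random walks, A\"id\'ekon \cite{Aidekon} and Madaule \cite{Madaule} proved the corresponding theorems under an $L\log^2L$ condition. In our setting that condition reads
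\begin{itemize}
\item[{\bf(L)}] $\displaystyle\int_1^\infty y(\log y)^2\,n(dy)<\infty$.
\end{itemize}

Ren, Song and Zhang \cite{RSZ} studied super-Brownian motion under the following hypotheses.
\begin{itemize}
\item[{\bf(H1)}] $\int_1^\infty y(\log y)^{2+\gamma}n(dy)<\infty$ for some $\gamma>0$.
\item[{\bf(H2)}] $\int^\infty\Psi(\xi)^{-1/2}d\xi<\infty$, where $\Psi(\xi):=\int_1^\xi\psi(\lambda)\,d\lambda$ (the Keller--Osserman condition).
\item[{\bf(H3)}] $\psi(\lambda)\ge-a\lambda+b\lambda^{1+\vartheta}$ for some $a,b>0$ and $\vartheta\in(0,1]$.
\end{itemize}
They proved that $X_t-m_B(t)$ converges under (H1) and (H2). Under (H1) and (H3), which implies (H2), they also obtained the limit of $M_t-m_B(t)$ and a decorated Poisson representation. Using the skeleton decomposition, Ren, Yang and Zhang \cite{RYZ} removed (H2) from the first statement, assuming that $y^{1+\gamma}$ is $n$-integrable at infinity for some $\gamma>0$. Their general representation of the limit allows an additional absolutely continuous term.

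All these results on extremal processes lie in the regime (L). When (L) fails, the derivative martingale tends to zero \cite{KLMR}. We know of no convergence theorem for the extremal process in that case, even for branching Brownian motion.

\subsection{The KPP equation}

Put $\chi_a:=\1_{(-\infty,a)}$ and $H(t,x):=S_t\chi_0(x)$. For $t>0$ we have $H_x<0$, and we define $m(t)$ and $D(t)$ by
\begin{equation}\label{def-m}
H(t,m(t))=\tfrac12,\qquad D(t):=\sqrt2t-m(t).
\end{equation}
Equivalently, $\E\exp\{-X_t(m(t),\infty)\}=e^{-1/2}$.

The only result on the long-time behavior of fronts that we use is the theorem of Kolmogorov, Petrovskii and Piskunov \cite{KPP}; see also \cite[Section 3]{Bramson} and \cite{Uchiyama}. It requires $f\in C^1[0,1]$, $f(0)=f(1)=0$, $f>0$ on $(0,1)$ and $f'\le f'(0)=1$, all of which hold here. It states that $m(t)/t\to\sqrt2$ and
\begin{equation}\label{KPPthm}
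H(t,m(t)+x)\to w(x)\quad\text{uniformly in }x\in\R,
\end{equation}
where $w$ is the traveling wave:
$$\tfrac12w''+\sqrt2w'+f(w)=0,\quad w'<0,\quad w(-\infty)=1,\quad w(0)=\tfrac12,\quad w(\infty)=0.$$
We write $W(x):=e^{\sqrt2x}w(x)$, and $w_\gamma(x):=w(x-\frac1{\sqrt2}\log\gamma)$ for $\gamma\in[0,\infty]$. Thus $w_0=0$ and $w_\infty=1$.

Convergence to $w$ is known for many other initial values, when each solution is centered at its own median \cite{Uchiyama,Bramson}. To treat the extremal process one must show that the \emph{differences} of these medians converge. In \cite{ABK,RSZ,RYZ} this comes from Bramson's estimates, which locate each median near $m_B(t)$. Without (L) the medians are elsewhere. Indeed, Bouin and Henderson \cite{BH} considered reaction terms for which $1-f(u)/u$ is a negative power of $\log(1/u)$. They found that the coefficient of $\log t$ changes at the power $-2$, and that the delay grows like a power of $t$ for more singular terms.

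We compare two solutions without locating either of them. By the classical single-crossing property, an inequality between them at one point of the front at time $T$ holds everywhere to the right of that point. What lies to the left is dominated by a new Heaviside front started at time $T$. This front eventually trails the original one by about $D(T)$, and $D(T)\to\infty$.

\subsection{Main results}

For Borel $\phi:\R\to[0,\infty]$ let $\check\phi(x):=\phi(-x)$ and
$$U_\phi(t,x):=-\log\E\exp\{-\langle\phi,X_t-x\rangle\}=S_t\check\phi(x).$$
The constants in our theorems come from the following result, which needs no decay condition on $\phi$.

\begin{proposition}\label{P1}
For every $\phi\in\cB_b^+$ there is $C(\phi)\in[0,\infty]$ such that
$$\lim_{t\to\infty}U_\phi(t,m(t)+x)=w_{C(\phi)}(x)\quad\text{locally uniformly in }x.$$
We have $C(\phi)>0$ unless $\phi=0$ a.e., and $C(\phi)<\infty$ if $\phi$ vanishes near $-\infty$.
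\end{proposition}

The extremal process is $\cE_t:=X_t-m(t)$. Our main theorem holds for every $\psi$.

\begin{theorem}\label{T1}
\begin{itemize}
\item[(1)] The limit $Z:=\lim_{t\to\infty}\langle w(\sqrt2t-\cdot),X_t\rangle$ exists and is finite a.s., and $\{Z>0\}=\cS$ a.s.
\item[(2)] There is a random Radon measure $\cE^*$ with
\begin{equation}\label{lap}
\E e^{-\langle\phi,\cE^*\rangle}=e^{-C(\phi)},\qquad\phi\in\cB_b^+.
\end{equation}
Take $\cE^*$ independent of $X$, and put $\cE_\infty:=\cE^*+\frac1{\sqrt2}\log Z$ on $\cS$ and $\cE_\infty:=0$ on $\cS^c$. Then
$$(\cE_t,Z)\to(\cE_\infty,Z)\quad\text{in law}.$$
For every $\phi\in\cB_b^+$, $\langle\phi,\cE_t\rangle\to\langle\phi,\cE_\infty\rangle$ in law on $[0,\infty]$. Under $\P(\cdot\,|\cS)$, the pair $(\cE_t-\frac1{\sqrt2}\log Z,Z)$ converges in law to $(\cE^*,Z)$.
\item[(3)] There are $c_0\in(0,\infty)$ and a random Radon measure $\Delta$ of infinite total mass such that
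\begin{equation}\label{dec}
\cE^*\overset{d}{=}\sum_j\cT_{e_j}\Delta_j.
\end{equation}
Here $\sum_j\delta_{e_j}$ is Poisson with intensity $c_0\sqrt2e^{-\sqrt2x}dx$, and the $\Delta_j$ are i.i.d.\ copies of $\Delta$, independent of $(e_j)$.
\end{itemize}
\end{theorem}

In particular, the additional term allowed in \cite{RYZ} is always zero. For the supremum of the support, (H2) is the exact condition. Put $\tilde C_0:=\sup_{K>0}C(K\1_{(0,\infty)})$.

\begin{theorem}\label{T2}
\begin{itemize}
\item[(1)] Assume (H2). Then $\tilde C_0\in(0,\infty)$, the pair $(\cE_t,M_t-m(t))$ converges in law to $(\cE_\infty,M(\cE_\infty))$, and
$$\lim_{t\to\infty}\P(M_t-m(t)\le x)=\E\exp\{-\tilde C_0Ze^{-\sqrt2x}\}.$$
Suppose further that
\begin{equation}\label{range}
x_t-m(t)\to\infty\quad\text{and}\quad\limsup_{t\to\infty}(x_t-\sqrt2t)<\infty,
\end{equation}
as holds for $x_t=\sqrt2t+z$. Then $\P(M_t>x_t)\sim\tilde C_0H(t,x_t)$. Conditionally on $M_t>x_t$, the pair $(X_t-M_t,M_t-x_t)$ converges in law to a pair $(\Delta,Y)$ of independent variables, where $Y$ is exponential with parameter $\sqrt2$. Formula \eqref{dec} holds with this $\Delta$ and $c_0=\tilde C_0$.
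\item[(2)] If (H2) fails, then $\tilde C_0=\infty$ and $M(\cE^*)=\infty$ a.s. Moreover, for each $t>0$, $M_t=\infty$ a.s.\ on $\{X_t\ne0\}$.
\end{itemize}
\end{theorem}

Sheu \cite{Sheu} identified (H2) as the criterion for compactness of the range. The last assertion is a fixed-time form of that criterion, which we prove for completeness.

The centering can be made explicit under the following condition, which is strictly weaker than (L).
\begin{itemize}
\item[{\bf(R)}] $\displaystyle A:=\lim_{y\to\infty}(\log y)^2\int_y^\infty z\,n(dz)$ exists and is finite.
\end{itemize}

\begin{theorem}\label{T3}
\begin{itemize}
\item[(1)] Under (R), $W$ is regularly varying at $+\infty$ with index $\nu:=\frac12(1+\sqrt{1+4A})$, and there is $a_0\in\R$ such that
$$m(t)=\sqrt2t-\frac1{\sqrt2}\log\Big(\sqrt t\,W(\sqrt t)^2\Big)+a_0+o(1).$$
In particular, $D(t)\sim\frac{2\nu+1}{2\sqrt2}\log t$.
\item[(2)] If (L) holds, then $W'(\infty)<\infty$ and $m(t)-m_B(t)$ has a finite limit. If (L) fails, then $m(t)-m_B(t)\to-\infty$, and $X_t-m_B(t)\to0$ in probability.
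\end{itemize}
\end{theorem}

\begin{remark}\rm
Under (L) and (H2) we have $w(x)\sim W'(\infty)xe^{-\sqrt2x}$ and $M_t-\sqrt2t\to-\infty$ in probability. Hence $Z$ is $W'(\infty)$ times the limit of the derivative martingale. So the limit theorems of \cite{RSZ} for the extremal process and the supremum hold with (H1) weakened to (L) and (H3) weakened to (H2), and neither can be weakened further. The first half of Theorem \ref{T3}(2) is the counterpart of \cite{Aidekon}. Part (1) covers the critical regime of \cite{BH}, with an error $o(1)$. Outside (R) we give no formula for $m(t)$ other than \eqref{def-m}.
\end{remark}

\begin{remark}\rm
Section 2 uses only that $f$ is concave and $C^1$, with $f(0)=f(1)=0$ and $f'(0)=1$. It therefore applies to McKean's equation \cite{McKean} for a branching Brownian motion with $p_0=0$ and any finite offspring mean larger than $1$ (rescale, and extend $f$ linearly beyond $1$). The Laplace functional of that process seen from $m(t)$ is $1-S_t(1-e^{-\check\phi})(m(t))$. By Proposition \ref{phase} and Lemma \ref{kappa}(3), its extremal process also converges in law, with no further moment assumption.
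\end{remark}

Section 2 contains the analysis of \eqref{KPP} and the proof of Proposition \ref{P1}. Theorems \ref{T1} and \ref{T2} are proved in Section 3, and Theorem \ref{T3} in Section 4.

\section{Some results on the KPP equation}

Let $\{B_t,\mP_x\}$ be Brownian motion, $P_t$ its semigroup, and $\Phi_t(x):=\mP_0(B_t>x)$. The function $k(\lambda):=f(\lambda)/\lambda$ is non-increasing, with $k(0)=1$ and $k(1)=0$. If $u_i(t,\cdot)=S_tg_i$ with $g_i\in\cB_b^+$, the Feynman--Kac formula gives
\begin{equation}\label{FK}
(u_1-u_2)(t,x)=\mE_x\Big[(g_1-g_2)(B_t)\exp\int_0^tc(t-s,B_s)\,ds\Big].
\end{equation}
Here $c:=(f(u_1)-f(u_2))/(u_1-u_2)$, with $c:=f'(u_2)$ where $u_1=u_2$. The function $c$ is bounded and at most $1$, and $c=k(u_1)$ when $g_2=0$. It follows that $S_t$ is monotone, and that for $K\ge1$,
\begin{gather}
S_t(g_1+g_2)\le S_tg_1+S_tg_2,\qquad S_t(Kg)\le KS_tg,\label{sub}\\
S_tg\le e^tP_tg,\qquad\text{and}\qquad S_tg\ge P_tg\ \text{ if }g\le1.\label{lin}
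\end{gather}
If $g\le K$, then $S_tg\le v_t(K)$, where $v_t(K)$ solves $v'=f(v)$, $v_0=K$, and decreases to $1$. By the mild form of \eqref{KPP}, the functions $S_tg$, $t\ge1$, are uniformly Lipschitz.

By \eqref{KPPthm} and \eqref{FK}, $H(t+s,m(t)+\cdot)\to w(\cdot-\sqrt2s)$ uniformly. By \eqref{lin}, for every $x$,
\begin{equation}\label{first}
H(t,\sqrt2t+x)\le e^t\Phi_t(\sqrt2t+x)\to0.
\end{equation}
These two facts give, as $t\to\infty$,
\begin{equation}\label{m}
m(t+s)-m(t)\to\sqrt2s\quad(s\ge0),\qquad D(t)\to\infty.
\end{equation}

Put $q:=1-k(w)$ and $b:=W'/W=\sqrt2+w'/w$. Then $q$ decreases from $1$ to $0$, and
\begin{equation}\label{W}
W''=2qW,\qquad b'=2q-b^2.
\end{equation}
Since $W$ is convex and $W(-\infty)=0$, we have $0<b<\sqrt2$. The second equation then gives $b(\infty)=0$. Hence
\begin{equation}\label{wtail}
\lim_{y\to\infty}w(y+x)/w(y)=e^{-\sqrt2x},\qquad x\in\R.
\end{equation}

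The next lemma is classical \cite{KPP,McKean,Bramson}. We prove it by the path exchange of Karlin and McGregor \cite{KM}.

\begin{lemma}\label{cross}
Let $g_1,g_2\in\cB_b^+$ satisfy $g_1\le g_2$ on $(-\infty,a)$ and $g_1\ge g_2$ on $(a,\infty)$, for some $a$. If $t>0$ and $S_tg_1(y)>S_tg_2(y)$, then $S_tg_1\ge S_tg_2$ on $[y,\infty)$.
\end{lemma}
\begin{proof}
Let $I^\pm(x)$ be the right side of \eqref{FK} with $g_1-g_2$ replaced by $(g_1-g_2)^\pm$. For $x>y$, write $I^+(y)I^-(x)$ as an expectation over independent Brownian motions $B$ from $y$ and $B'$ from $x$. The integrand vanishes unless $B_t\ge a\ge B'_t$, and in that case the paths meet by time $t$. Exchanging them after their first meeting preserves their joint law and the product of the exponential weights. Thus $I^+(y)I^-(x)\le I^-(y)I^+(x)$. Since $I^+(y)>I^-(y)\ge0$, we get $I^-(x)\le I^+(x)$.
\end{proof}

Taking $g_2=\chi_0$, and for $g_1$ the translates of $w$ or of $H(s,\cdot)$, gives two familiar consequences:
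\begin{gather}
H(t,x)=w(\xi)\ \Longrightarrow\ H(t,x+y)\le w(\xi+y)\quad\text{for all }y\ge0;\label{steep}\\
t\mapsto H(t,m(t)+z)\ \text{ is non-decreasing if }z\ge0\text{ and non-increasing if }z\le0.\label{stretch}
\end{gather}
The following lemma is the key step.

\begin{lemma}\label{key}
Let $g_1,g_2$ be as in Lemma \ref{cross} and bounded by $K\ge1$. If $T>0$ and $S_Tg_1(y)>S_Tg_2(y)$, then for all $x\in\R$,
$$\limsup_{t\to\infty}\,(S_tg_2-S_tg_1)(m(t)+x)\le Kw(x+\sqrt2T-y).$$
\end{lemma}
\begin{proof}
By Lemma \ref{cross}, $S_Tg_2\le S_Tg_1+K\chi_y$. By \eqref{sub},
$$S_{T+r}g_2\le S_{T+r}g_1+KH(r,\cdot-y).$$
Evaluate this at $m(T+r)+x$ and let $r\to\infty$. By \eqref{m}, this point is $m(r)+\sqrt2T+x+o(1)$, so \eqref{KPPthm} gives the claim.
\end{proof}

\begin{proposition}\label{phase}
For every $g\in\cB_b^+$ there is $d(g)\in[-\infty,\infty]$ such that $S_tg(m(t)+x)\to w(x-d(g))$ locally uniformly in $x$.
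\end{proposition}
\begin{proof}
Let $\underline u(x)$ and $\overline u(x)$ be the lower and upper limits of $S_tg(m(t)+x)$. By the Lipschitz bound, it suffices to prove pointwise convergence.

{\bf Step 1.} Let $g=K\chi_0$ with $K\ge1$, so that $w\le\underline u\le\overline u\le Kw$. Let $\mathcal A$ be the set of $a\in\R$ such that $\underline u(x_0)<w(x_0-a)$ for some $x_0$. This set is non-empty and contained in $(0,\infty)$. Take $a\in\mathcal A$ and a corresponding $x_0$. For arbitrarily large $T$, Lemma \ref{key} applies with $g_1=\chi_a$, $g_2=K\chi_0$ and $y=m(T)+x_0$. It gives
$$\overline u(x)\le w(x-a)+Kw(x-x_0+D(T)).$$
Since $D(T)\to\infty$, we obtain $\overline u\le w(\cdot-a)$ for $a\in\mathcal A$. For $a\notin\mathcal A$ we have $\underline u\ge w(\cdot-a)$ by definition. So the claim holds with $d(K\chi_0)=d_K:=\inf\mathcal A\in[0,\infty)$.

{\bf Step 2.} Let $g\le K$ with $K\ge1$, and put
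\begin{equation}\label{Ha}
H^a(t,\cdot):=S_t(K\chi_{a-d_K}).
\end{equation}
By Step 1, $H^a(t,m(t)+x)\to w(x-a)$. Let $\mathcal A$ now be the set of $a\in\R$ such that $\overline u(x_0)>w(x_0-a)$ for some $x_0$. For such $a$ and $x_0$, and arbitrarily large $T$, Lemma \ref{key} applies with $g_1=g$, $g_2=K\chi_{a-d_K}$ and $y=m(T)+x_0$. It gives
$$\underline u(x)\ge w(x-a)-Kw(x-x_0+D(T)).$$
Hence $\underline u\ge w(\cdot-a)$ for $a\in\mathcal A$, while $\overline u\le w(\cdot-a)$ for $a\notin\mathcal A$. Also $0\le\underline u\le\overline u\le\lim_tv_t(K)=1$. The claim follows with $d(g):=\sup\mathcal A$.
\end{proof}

Define $\kappa(g):=e^{\sqrt2d(g)}\in[0,\infty]$.

\begin{lemma}\label{kappa}
\begin{itemize}
\item[(1)] The functional $\kappa$ is monotone and subadditive on $\cB_b^+$. For $K\ge1$, $a\in\R$ and $s\ge0$,
$$\kappa(\chi_0)=1,\quad\kappa(Kg)\le K\kappa(g),\quad\kappa(g(\cdot-a))=e^{\sqrt2a}\kappa(g),\quad\kappa(S_sg)=e^{2s}\kappa(g).$$
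\item[(2)] If $g_j\uparrow g\in\cB_b^+$, then $\kappa(g_j)\uparrow\kappa(g)$.
\item[(3)] If $0\le g_j\le K\chi_R$ for some $K,R$, and $g_j\to0$ pointwise, then $\kappa(g_j)\to0$.
\item[(4)] $\kappa(g)>0$ unless $g=0$ a.e.
\end{itemize}
\end{lemma}
\begin{proof}
(1) By \eqref{wtail}, $\kappa(g)=\lim_{x\to\infty}\lim_{t\to\infty}S_tg(m(t)+x)/w(x)$. Now use \eqref{sub}, translation invariance and \eqref{m}.

(2) Let $g\le K$ with $K\ge1$, and let $a<d(g)$. For large $T$ we have $S_Tg(m(T))>H^a(T,m(T))$. For each such $T$, the same inequality holds for $g_j$ when $j$ is large. Lemma \ref{key} then gives $w(-a)\le w(-d(g_j))+Kw(D(T))$. Letting $j\to\infty$ and then $T\to\infty$, we get $a\le\sup_jd(g_j)$.

(3) We may take $K\ge1$. Fix $L>|R|$ and let $h_j:=g_j\1_{[-L,R]}$, so that $\|h_j\|_{L^1}\to0$. The ratio of $\sup_{y\in[-L,R]}e^{-(x-y)^2/2}$ to $\Phi_2(x+L)$ is bounded in $x$. So for large $j$, by \eqref{lin},
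$$S_1h_j\le eP_1h_j\le\Phi_2(\cdot+L)\le H(2,\cdot+L).$$
By (1), $\kappa(h_j)\le e^2e^{-\sqrt2L}$. Since $g_j\le K\chi_{-L}+h_j$, we get $\limsup_j\kappa(g_j)\le(K+e^2)e^{-\sqrt2L}$. Let $L\to\infty$.

(4) By subadditivity, $\kappa(\1_{[-1,0)})\ge1-e^{-\sqrt2}>0$. If $g$ is not a.e.\ zero, then $S_1g$ is continuous and positive. So $\1_{[-1,0)}\le KS_1g$ for some $K\ge1$, and (1) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Set $C(\phi):=\kappa(\check\phi)$, and apply Proposition \ref{phase} and Lemma \ref{kappa}.
\end{proof}

\section{Proofs of the main results}

\subsection{A large deviation estimate}

\begin{proposition}\label{ratio}
If $g\in\cB_b^+$, $\kappa(g)<\infty$, and $x_t$ satisfies \eqref{range}, then $S_tg(x_t)/H(t,x_t)\to\kappa(g)$.
\end{proposition}
\begin{proof}
{\bf Step 1.} We show that
\begin{equation}\label{Hratio}
H(t,x_t+y)/H(t,x_t)\to e^{-\sqrt2y},\qquad y\in\R.
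\end{equation}
Condition \eqref{range} is invariant under bounded shifts, so we may take $y>0$. Since $H(t,x_t)\to0$, the upper bound follows from \eqref{steep} and \eqref{wtail}.

For the lower bound, put $\mathcal K_x:=\exp\int_0^tk(H(t-s,x+B_s))\,ds$. This is non-decreasing in $x$, and $H(t,x)=\mE_0[\mathcal K_x;\,x+B_t<0]$. Apply the Cameron--Martin shift $B_s\mapsto B_s-ys/t$ to the formula for $H(t,x+y)$. Since $y(1-s/t)\ge0$, we get for any $R>0$
\begin{align*}
H(t,x+y)&\ge\mE_0\big[e^{yB_t/t-y^2/(2t)}\mathcal K_x;\ -R\le x+B_t<0\big]\\
&\ge e^{-y(x+R)/t-y^2/(2t)}\big(H(t,x)-H(t,x+R)\big).
\end{align*}
The second line uses $\mathcal K_x\le\mathcal K_{x+R}$. Take $x=x_t$, so that $x_t/t\to\sqrt2$. By the upper bound, the lower limit in \eqref{Hratio} is at least $e^{-\sqrt2y}(1-e^{-\sqrt2R})$. Let $R\to\infty$.

{\bf Step 2.} If $\kappa(g)=0$, then $g=0$ a.e.\ and there is nothing to prove. So assume that $d:=d(g)$ is finite. Fix $K\ge1\vee\sup g$ and use the notation \eqref{Ha}. We claim that for $a<d<a'$ and all large $t$,
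\begin{equation}\label{sand}
H^a(t,x_t)\le S_tg(x_t)\le H^{a'}(t,x_t).
\end{equation}
The first inequality holds strictly at $m(t)$ for large $t$, and Lemma \ref{cross} carries it to $x_t$.

Suppose that the second fails along a sequence $T\to\infty$, on which $x_T\le\sqrt2T+R$. Then Lemma \ref{cross} gives
$$H^{a'}(T,\sqrt2T+\cdot)\le S_Tg(\sqrt2T+\cdot)+h_T,\qquad h_T:=H^{a'}(T,\sqrt2T+\cdot)\chi_R.$$
Applying $\kappa$ yields $e^{\sqrt2a'}\le e^{\sqrt2d}+\kappa(h_T)$. But $h_T\to0$ pointwise by \eqref{sub} and \eqref{first}, so $\kappa(h_T)\to0$ by Lemma \ref{kappa}(3). This contradiction proves \eqref{sand}.

Apply \eqref{sand} both to $g$ and to $\chi_0$, with the same $K$. For any $\epsilon>0$ and large $t$, we obtain
$$H(t,x_t-d+2\epsilon)\le S_tg(x_t)\le H(t,x_t-d-2\epsilon).$$
The result now follows from \eqref{Hratio}.
\end{proof}

\subsection{The extremal process}

We use two facts from \cite[Chapters 3 and 4]{Kallenberg}. The first is the continuity theorem. If the Laplace functionals of random Radon measures converge on $\mathcal C_c^+$ to $L$, and $L(\lambda\phi)\to1$ as $\lambda\downarrow0$ for each $\phi$, then the measures converge in law to one with Laplace functional $L$. The second is that an infinitely divisible random measure has a unique L\'evy--Khintchine representation, of the form \eqref{LK} below. We adopt the convention $0\cdot\infty=0$.

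\medskip
\begin{proof}[Proof of Theorem \ref{T1}]
(1) We use the multiplicative martingales of \cite{LS,Neveu}. Put $Z_t(x):=\langle w(x+\sqrt2t-\cdot),X_t\rangle$. Since $w$ is a traveling wave, $e^{-Z_t(x)}$ is a bounded martingale with mean $e^{-w(x)}$. So $Z_t(x)$ converges a.s.\ to some $Z(x)\in[0,\infty]$.

For every $L$, we have $\E X_t[\sqrt2t-L,\infty)=e^t\Phi_t(\sqrt2t-L)\to0$. Together with \eqref{wtail}, this shows that $Z(x)=e^{-\sqrt2x}Z$ a.s., where $Z:=Z(0)$. Therefore
\begin{equation}\label{condZ}
\E[e^{-\gamma Z}\,|\,\cF_s]=\exp\{-\langle w_\gamma(\sqrt2s-\cdot),X_s\rangle\},\qquad0<\gamma<\infty.
\end{equation}
Taking $s=0$ and letting $\gamma\to0$ and $\gamma\to\infty$, we find that $Z<\infty$ a.s.\ and $\P(Z=0)=e^{-1}$. Since $\cS^c\subset\{Z=0\}$ and $\P(\cS^c)=e^{-1}$, part (1) follows. Also, \eqref{condZ} extends to $\gamma\in[0,\infty]$.

(2) Let $\phi\in\mathcal C_c^+$. By Lemma \ref{kappa}(3), $C(\lambda\phi)\to0$ as $\lambda\downarrow0$. Under $\P_{\delta_0/w(x)}$, the Laplace functional of $\cE_t-x$ converges to $\exp\{-w_{C(\phi)}(x)/w(x)\}$ as $t\to\infty$. This in turn converges to $e^{-C(\phi)}$ as $x\to\infty$. Two applications of the continuity theorem give $\cE^*$ satisfying \eqref{lap} on $\mathcal C_c^+$.

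Suppose that $\phi_j\to\phi$ pointwise, with a common bound and a common bounded support. Then $|C(\phi_j)-C(\phi)|\le C(|\phi_j-\phi|)\to0$. So \eqref{lap} extends to compactly supported $\phi\in\cB_b^+$ by the monotone class theorem. It then extends to all of $\cB_b^+$ by Lemma \ref{kappa}(2).

Now let $\phi\in\cB_b^+$ and $s\ge0$. By the Markov property, \eqref{m}, Proposition \ref{P1} and bounded convergence,
$$\E[e^{-\langle\phi,\cE_t\rangle}|\cF_s]=\exp\Big\{-\int U_\phi(t-s,m(t)-y)X_s(dy)\Big\}\to\exp\{-\langle w_{C(\phi)}(\sqrt2s-\cdot),X_s\rangle\}$$
almost surely. By \eqref{condZ}, it follows that
\begin{equation}\label{stable}
\E[Fe^{-\langle\phi,\cE_t\rangle}]\to\E[Fe^{-C(\phi)Z}]=\E[Fe^{-\langle\phi,\cE_\infty\rangle}]
\end{equation}
for bounded $\cF_s$-measurable $F$. The equality uses $C(\phi(\cdot+a))=e^{\sqrt2a}C(\phi)$. By $L^1$-approximation, \eqref{stable} holds for all bounded $\sigma(X)$-measurable $F$, and in particular for functions of $Z$. This proves the first two convergences. The third follows because $(\mu,z)\mapsto\mu-\frac1{\sqrt2}\log z$ is continuous for $z>0$.

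(3) The measure $\cE^*$ is infinitely divisible, since $e^{-C/j}$ is the Laplace functional of $\cE^*-\frac1{\sqrt2}\log j$. Hence there are a Radon measure $\eta$ and a measure $N$ on the non-zero Radon measures such that
\begin{equation}\label{LK}
C(\phi)=\langle\phi,\eta\rangle+\int(1-e^{-\langle\phi,\mu\rangle})\,N(d\mu),\qquad\phi\in\cB_b^+.
\end{equation}
By uniqueness, $N(\cT_a\mu\in\cdot)=e^{\sqrt2a}N$ for every $a$.

We show that $\eta=0$ and that $\|\mu\|=\infty$ for $N$-a.e.\ $\mu$. It suffices to prove that
$$C^0(\phi):=\langle\phi,\eta\rangle+\int e^{-\|\mu\|}(1-e^{-\langle\phi,\mu\rangle})\,N(d\mu)$$
vanishes for all $\phi\in\mathcal C_c^+$ with $\phi\le1$. Put $g:=\check\phi$. By \eqref{LK}, $C^0(\phi)\le\kappa(\chi_R+g)-\kappa(\chi_R)$ for every $R$. By \eqref{FK} and the concavity of $f$, we have $S_s(\chi_R+g)\le S_s\chi_R+g_R$, where
$$g_R(x):=\mE_x\Big[g(B_s)\exp\int_0^sf'(H(s-r,B_r-R))\,dr\Big].$$
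Lemma \ref{kappa}(1) now gives $C^0(\phi)\le e^{-2s}\kappa(g_R)$.

As $R\to\infty$, $g_R\to e^{f'(1)s}P_sg$ pointwise, and $g_R\le e^sP_sg$. By \eqref{lin}, for $0<\epsilon\le1$,
\begin{equation}\label{eps}
\kappa(\epsilon P_sg)\le\kappa(S_s(\epsilon g))=e^{2s}\kappa(\epsilon g),
\end{equation}
which tends to $0$ with $\epsilon$. Hence $\langle P_s\phi,\cE^*\rangle<\infty$ a.s. Dominated convergence in \eqref{lap} gives $\kappa(g_R)\to\kappa(e^{f'(1)s}P_sg)$. Since $f'(1)<0$, \eqref{eps} yields $C^0(\phi)\le\kappa(e^{f'(1)s}g)$, which tends to $0$ as $s\to\infty$. Thus $C^0=0$.

It remains to factorize $N$, as in the LePage decomposition \cite{Maillard}. Put $\ell(\mu):=\sup\{x:\mu(x,\infty)>1\}$. Then $\ell(\cT_a\mu)=\ell(\mu)+a$, and $\ell>-\infty$ $N$-a.e. Also
$$c_0:=N(\ell>0)\le C(\1_{(0,\infty)})/(1-e^{-1})<\infty.$$
By the scaling property of $N$, for any measurable set $\mathcal G$,
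\begin{equation}\label{factor}
N(\ell>x,\ \mu-\ell(\mu)\in\mathcal G)=e^{-\sqrt2x}N(\ell>0,\ \mu-\ell(\mu)\in\mathcal G).
\end{equation}
Also $N(\ell>x)=c_0e^{-\sqrt2x}$, so $\ell<\infty$ $N$-a.e., and $c_0>0$ because $N\ne0$. Let $\Delta$ have the law of $\mu-\ell(\mu)$ under $N(\cdot\,|\,\ell>0)$. By \eqref{factor}, $N$ is the image of $c_0\sqrt2e^{-\sqrt2x}dx\otimes\P(\Delta\in\cdot)$ under $(x,\mu)\mapsto\cT_x\mu$. Together with \eqref{LK} and $\eta=0$, this proves \eqref{dec}.
\end{proof}

\subsection{The supremum of the support}

Let $V(t,x):=-\log\P(M_t\le x)=\lim_{K\to\infty}S_t(K\chi_0)(x)$. The next lemma removes the need for (H3). It uses the classical boundary blow-up solution; see Zhang and Zhou \cite{ZZ} for a similar Gaussian bound in the critical and subcritical cases.

\begin{lemma}\label{KO}
Under (H2), $v_1(\infty):=\sup_Kv_1(K)<\infty$, and $V(1,\cdot)\le K_0H(1,\cdot-1)$ for some $K_0<\infty$.
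\end{lemma}
\begin{proof}
For large $\xi$ we have $\Psi(\xi)\le\xi\psi(\xi)\le\text{const}\cdot\psi(\xi)^2$. So (H2) implies $\int^\infty d\xi/\psi(\xi)<\infty$, and hence $V(1,\cdot)\le v_1(\infty)<\infty$.

Define $h:(0,\infty)\to(1,\infty)$ by $\int_{h(x)}^\infty\frac{d\xi}{2\sqrt{\Psi(\xi)}}=x$. This is possible because the integral converges at $\infty$ and diverges at $1$. Then $\frac12h''=\psi(h)$ and $h(0+)=\infty$. Comparison on $(\epsilon,\infty)$, with $\epsilon<1$ so small that $h(\epsilon)\ge K$, gives $S_t(K\chi_0)(1)\le h(1)$ for all $t$ and $K$.

The function $2h(1)e^t\Phi_t(x-1)$ solves $u_t=\frac12u_{xx}+u$ and is at least $h(1)$ at $x=1$. By comparison, it dominates $S_t(K\chi_0)$ on $(1,\infty)$. On $(-\infty,1]$ we have $\Phi_1(x-1)\ge\frac12$. Therefore $V(1,\cdot)\le K_0\Phi_1(\cdot-1)\le K_0H(1,\cdot-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(1) By Lemma \ref{KO}, $S_1g$ is bounded for every Borel $g:\R\to[0,\infty]$. So we can extend $\kappa$, and with it $C$, by $\kappa(g):=e^{-2}\kappa(S_1g)$. Writing $S_tg=S_{t-1}S_1g$, we see that Proposition \ref{phase}, Lemma \ref{kappa}(1)--(2) and Proposition \ref{ratio} hold for such $g$. By monotone convergence, so do \eqref{lap} and \eqref{LK}. In particular,
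$$\tilde C_0=C(\infty\cdot\1_{(0,\infty)})=N(M>0),$$
which lies in $(0,\infty)$ by Lemma \ref{KO}.

For $\phi\in\mathcal C_c^+$ and $y\in\R$, put $\phi_y:=\phi+\infty\cdot\1_{(y,\infty)}$. Then $C(\phi_y)<\infty$, and
$$\E[e^{-\langle\phi,\cE_t\rangle};M_t-m(t)\le y]=e^{-U_{\phi_y}(t,m(t))}\to\E e^{-C(\phi_y)Z}=\E[e^{-\langle\phi,\cE_\infty\rangle};M(\cE_\infty)\le y].$$
This gives the joint convergence and, for $\phi=0$, the limit law of $M_t-m(t)$.

By Proposition \ref{ratio} and \eqref{LK},
\begin{align*}
\frac{\E[e^{-\langle\phi,X_t-x_t\rangle};M_t>x_t+y]}{H(t,x_t)}&=\frac{e^{-U_\phi(t,x_t)}-e^{-U_{\phi_y}(t,x_t)}}{H(t,x_t)}\\
&\to C(\phi_y)-C(\phi)=\int_{\{M(\mu)>y\}}e^{-\langle\phi,\mu\rangle}N(d\mu).
\end{align*}
Thus $\P(M_t>x_t)\sim\tilde C_0H(t,x_t)$. Moreover, given $M_t>x_t$, the pair $(X_t-x_t,M_t-x_t)$ converges in law to $(\mu,M(\mu))$ under $N(\cdot\,|\,M>0)$. The factorization \eqref{factor} remains valid with $M$ in place of $\ell$. The remaining assertions follow from it and the continuity of $(\mu,y)\mapsto\mu-y$.

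(2) For $\lambda>1$ put $a(\lambda):=\sqrt{\lambda/\psi(\lambda)}$, a non-increasing function. Since $\Psi(2\lambda)\ge\lambda\psi(\lambda)$, the failure of (H2) gives $\int^\infty a(\lambda)\,d\lambda/\lambda=\infty$. Let $\theta:=e^{-1}\Phi_1(1)$. Fix $\lambda_0\ge2$ and put $\lambda_j:=\lambda_0\theta^{-j}$, so that $\sum_ja(\lambda_j)=\infty$.

If $0<r\le a(\lambda)$, then \eqref{FK} and the bound $S_s(\lambda\chi_0)\le\lambda$ give
$$S_{r^2}(\lambda\chi_0)\ge\lambda e^{r^2k(\lambda)}\Phi_{r^2}\ge\theta\lambda\chi_r.$$
Given $R>0$ and $0<\epsilon<1$, put $r_j:=\epsilon a(\lambda_j)$. Let $J$ be the least integer with $\sum_{j=1}^Jr_j\ge R$. Iterating the last display for $j=J,\dots,1$ gives
\begin{equation}\label{fast}
S_\tau(\lambda_J\chi_0)\ge\lambda_0\chi_R,\qquad\tau:=\sum_{j=1}^Jr_j^2\le r_1(R+r_1).
\end{equation}
Here $\tau\to0$ as $\epsilon\to0$. By Lemma \ref{kappa}(1), $\tilde C_0\ge e^{\sqrt2R-2\tau}$. So $\tilde C_0=\infty$, and \eqref{lap} gives $\P(\cE^*(x,\infty)=0)=0$ for all $x$.

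Finally, let $R>x$ and $\tau<t$. By \eqref{fast}, \eqref{sub} and \eqref{lin},
$$V(t,x)\ge S_{t-\tau}(\lambda_0\chi_R)(x)\ge v_t(\lambda_0)-\lambda_0e^t\Phi_t(R-x).$$
Letting $R\to\infty$ and then $\lambda_0\to\infty$, we get $\P(M_t\le x)\le\P(X_t=0)$ for every $x$. This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T3}}

In this section $\lesssim$ denotes an inequality up to a constant independent of the time and space variables. Put
$$\hat H(t,z):=H(t,m(t)+z),\qquad G(t,z):=\frac{\hat H(t,z)}{w(z)},\qquad\Omega(t):=1+\sup_{s,s'\in[t/2,t]}|D(s)-D(s')|.$$
By \eqref{steep}, $G\le1$ for $z\ge0$. Clearly $G\le2$ for $z\le0$. We first bound $G$ from below, for arbitrary $\psi$.

\begin{lemma}\label{ell}
For $t\ge2$ and $z\ge0$, we have $1-G(t,z)\lesssim\Omega(t)(z+z^2)/t$.
\end{lemma}
\begin{proof}
By parabolic regularity, $m$ is $C^1$, and $H_t,H_x,H_{xx}$ are bounded on $[t/2,t]\times\R$. Let $p:=-w'$ and $\mathcal L:=\frac12\partial_z^2+\sqrt2\partial_z+f'(w)$, so that $\mathcal Lp=0$. We have
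$$\hat H_s=\tfrac12\hat H_{zz}+(\sqrt2-D')\hat H_z+f(\hat H).$$
By the concavity of $f$, the function $\zeta:=w-\hat H$ therefore satisfies $\mathcal L\zeta\le-\hat H_s-D'\hat H_z$. Multiply this by $\pi(z):=e^{2\sqrt2z}p(z)$, and note that $\pi\mathcal L\zeta=\frac12(\pi p\,(\zeta/p)_z)_z$. Integrating over $(-\infty,L]$, where $L\ge0$, gives
\begin{equation}\label{wr}
\tfrac12\pi(L)p(L)\,(\zeta/p)_z(s,L)\le-\int_{-\infty}^L\pi\hat H_s\,dz+D'(s)F(s),
\end{equation}
where
$$F(s):=-\int_{-\infty}^L\pi\hat H_z\,dz=-\pi(L)\hat H(s,L)+\int_{-\infty}^L\pi'\hat H\,dz.$$

We integrate \eqref{wr} over $s\in[t/2,t]$. By \eqref{stretch}, the first term on the right contributes at most $\int_{-\infty}^0\pi\,dz<\infty$.

For the second term, $p=(\sqrt2-b)w$ and the wave equation give $\pi+|\pi'|\lesssim e^{2\sqrt2z}w$. For each $z$, the function $s\mapsto\hat H(s,z)$ is monotone with values in $[0,2w(z)]$. So the supremum and the total variation of $F$ are both bounded by a constant times
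$$W(L)^2+\int_{-\infty}^LW^2\,dz\lesssim(1+L)W(L)^2.$$
Integration by parts gives $|\int_{t/2}^tD'F\,ds|\lesssim\Omega(t)(1+L)W(L)^2$.

Finally, $\pi p\gtrsim W^2\ge\frac14$ on $[0,\infty)$, since $b<\sqrt2$ and $b(\infty)=0$. Hence
$$\frac{d}{dL}\int_{t/2}^t\frac{\zeta(s,L)}{p(L)}\,ds\lesssim\Omega(t)(1+L).$$
Integrate over $L\in[0,z]$, using $\zeta(s,0)=0$. Since $\zeta(s,z)\ge\zeta(t,z)\ge0$ by \eqref{stretch}, and $p\le\sqrt2w$, the lemma follows.
\end{proof}

Let $\rho(s):=(e^{-s}-1+s)/s$. This function increases from $0$ to $1$ and is comparable to $s\wedge1$. We have
\begin{equation}\label{rho}
1-k(\lambda)=\beta\lambda+\int_0^\infty\rho(\lambda y)\,y\,n(dy).
\end{equation}

\begin{lemma}\label{rv}
Under (R), $2x^2q(x)\to A$ and $xb(x)\to\nu$ as $x\to\infty$. In particular, $W$ is regularly varying with index $\nu$.
\end{lemma}
\begin{proof}
Put $\bar n(y):=\int_y^\infty z\,n(dz)$. By \eqref{rho}, for $0<\delta<1$ and $\lambda\downarrow0$,
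$$\rho(\lambda^{-\delta})\,\bar n(\lambda^{-1-\delta})\le1-k(\lambda)\le O(\lambda^\delta)+\bar n(\lambda^{-1+\delta}).$$
So $(\log\lambda)^2(1-k(\lambda))\to A$. Since $\log w(x)\sim-\sqrt2x$, the first limit follows.

By \eqref{W}, $y(x):=xb(x)$ solves $xy'=y-y^2+2x^2q$. Convexity gives $W(x)\le W(0)+xW'(x)$, so $\liminf y\ge1$. The polynomial $y-y^2+A$ is positive on $(0,\nu)$ and negative on $(\nu,\infty)$. Hence $y\to\nu$.
\end{proof}

We now work in the frame moving at speed $\sqrt2$. Put
$$h(t,x):=e^{\sqrt2x}H(t,\sqrt2t+x),\qquad Q(t,x):=1-k(H(t,\sqrt2t+x))\in[0,1].$$
Then $h_t=\frac12h_{xx}-Qh$. With $D=D(t)$, we also have
\begin{equation}\label{hG}
h(t,x)=e^{-\sqrt2D}\,W(x+D)\,G(t,x+D).
\end{equation}
Define
$$J(t):=\int_\R hW\,dx,\qquad\sigma(t):=\int_\R|q-Q|\,hW\,dx,\qquad\Gamma(t):=e^{-\sqrt2D(t)}\sqrt t\,W(\sqrt t)^2.$$
The integrals are finite, since $h\le e^{\sqrt2x}$ everywhere and $h\le e^{-x^2/(2t)}$ for $x\ge0$ by \eqref{lin}. Theorem \ref{T3}(1) asserts that $\Gamma$ has a finite positive limit.

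\begin{lemma}\label{J}
Under (R), for large $t$,
$$0\le D(t)\lesssim\log t,\qquad\Gamma(t)\lesssim\Omega(t)^{\nu+1}J(t),\qquad\sigma(t)\lesssim t^{-5/4}J(t).$$
\end{lemma}
\begin{proof}
{\bf Step 1.} Choose $t_0\ge2$ such that $D\ge0$ on $[t_0,\infty)$. For $t\ge t_0$ and $x\ge0$ we have $H(t,\sqrt2t+x)\le w(x+D)\le w(x)$, so $Q(t,x)\le q(x)$.

As in \cite{HNRR}, we compare $h$ with a solution of a linear Dirichlet problem. Choose $\mu>1$ such that $q(x)\le\mu(\mu-1)/(2x^2)$ for all $x>0$. The function $x^\mu s^{-\mu-1/2}e^{-x^2/(2s)}$ solves $u_s=\frac12u_{xx}-\frac{\mu(\mu-1)}{2x^2}u$ and vanishes at $x=0$. Moreover, $h(t_0,x)\gtrsim x^\mu e^{-x^2/2}$ by \eqref{lin}. Comparison on $(0,\infty)$, with $s=t-t_0+1$, gives
\begin{equation}\label{low}
h(t,x)\gtrsim t^{-\mu-1/2}e^{-x^2/t},\qquad x\ge1,\ t\ge2t_0.
\end{equation}
Taking $x=1$, we get $w(1+D(t))\gtrsim t^{-\mu-1/2}$. Hence $D(t)\lesssim\log t$ and $\Omega(t)\lesssim\log t$.

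{\bf Step 2.} Let $l:=\epsilon\sqrt{t/\Omega(t)}$, where $\epsilon$ is a small constant. For large $t$ we have $l\ge D$, and Lemma \ref{ell} gives $G(t,\cdot)\ge\frac12$ on $[0,2l]$. By \eqref{hG},
$$J(t)\ge\tfrac14e^{-\sqrt2D}\,l\,W(l/2)^2.$$
Since $xb(x)\le\nu+\frac12$ for large $x$, we have $W(\sqrt t)\le(2\sqrt t/l)^{\nu+1/2}W(l/2)$. This proves the second bound.

{\bf Step 3.} Fix a small $\delta>0$, and let $r:=t^{3\delta}$ and $L:=t^{1/2+\delta}$. Below, the constants in $O(\delta)$ depend only on $\nu$. We split the integral $\sigma(t)$ at $r$ and $L$.

By \eqref{hG}, the region $x\le r$ contributes at most $2e^{-\sqrt2D}\int_{-\infty}^{2r}W^2\le e^{-\sqrt2D}t^{O(\delta)}$. The contribution of $x\ge L$ is smaller than any power of $t$, by the Gaussian bound on $h$.

Let $r\le x\le L$ and let $t$ be large. By \eqref{low} and the polynomial growth of $W$, we have $H(t,\sqrt2t+x)\ge w(x+r)$. Hence $q(x+r)\le Q(t,x)\le q(x)$. Also
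$$hW\le e^{-\sqrt2D}W(2x)^2\lesssim e^{-\sqrt2D}L^{2\nu-2+\delta}x^2,$$
and
$$\int_r^L(q(x)-q(x+r))x^2\,dx\le\int_r^{2r}q(x)x^2\,dx+2r\int_{2r}^Lq(x)x\,dx\lesssim r\log t.$$

Altogether, $\sigma(t)\lesssim e^{-\sqrt2D}t^{\nu-1+O(\delta)}$. By Step 2, $J(t)\ge e^{-\sqrt2D}t^{\nu+1/2-o(1)}$. The third bound follows for $\delta$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) Let $\xi$ be the diffusion $d\xi_s=b(\xi_s)\,ds+dB_s$, with semigroup $\Pi_s$. By \eqref{W}, $W(B_s)\exp\{-\int_0^sq(B_r)\,dr\}$ is a martingale, and $\xi$ is the corresponding Doob transform. Write $h_t=(\frac12h_{xx}-qh)+(q-Q)h$. By Duhamel's formula and the symmetry of $\frac12\partial_x^2-q$, for bounded Borel $\varphi$ and $t>T>0$,
\begin{equation}\label{duh}
\int h(t)W\varphi\,dx=\int h(T)W\,\Pi_{t-T}\varphi\,dx+\int_T^t\!\!\int(q-Q(s))\,h(s)W\,\Pi_{t-s}\varphi\,dx\,ds.
\end{equation}
Taking $\varphi=1$ gives $|J'|\le\sigma\lesssim t^{-5/4}J$. Hence $J(t)\to J_\infty\in(0,\infty)$ and $\int^\infty\sigma(t)\,dt<\infty$.

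The scale function $\int W^{-2}$ is finite at $+\infty$ and infinite at $-\infty$, so $\xi_s\to\infty$ a.s. For any $\epsilon>0$, the drift lies between $(\nu-\epsilon)/x$ and $(\nu+\epsilon)/x$ above some level. After hitting a much higher level, $\xi$ remains above the first one with probability close to $1$. On that event it stays between two Bessel processes of dimensions $2(\nu\pm\epsilon)+1$ driven by the same Brownian motion. Consequently, from any starting point, $\xi_s/\sqrt s$ converges in law to a variable $\mathcal R$ with density $c_\nu y^{2\nu}e^{-y^2/2}$ on $(0,\infty)$, where $c_\nu$ is a normalizing constant.

Take $\varphi=\chi_{y\sqrt t}$ in \eqref{duh}, and let $t\to\infty$ and then $T\to\infty$. By \eqref{hG}, for every $y>0$,
\begin{equation}\label{bes}
\Gamma(t)\int_{-\infty}^{y\sqrt t}\frac{W(x)W(x+D)}{\sqrt t\,W(\sqrt t)^2}\,G(t,x+D)\,dx\to J_\infty\,\mP(\mathcal R\le y).
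\end{equation}
Without the factor $G$, the integral tends to $y^{2\nu+1}/(2\nu+1)$. This follows from Karamata's theorem and $D\lesssim\log t$. The range $x+D<0$ is negligible, and $G\le1$ elsewhere. Letting $y\downarrow0$, we obtain
\begin{equation}\label{liminf}
\liminf_{t\to\infty}\Gamma(t)\ge c_\nu J_\infty>0.
\end{equation}

Next we show that $\Gamma$ is bounded. Fix a large $t_1$ and put $\Gamma^*(t):=\sup_{[t_1,t]}\Gamma$. We have $\sqrt2D(s)=\log(\sqrt s\,W(\sqrt s)^2)-\log\Gamma(s)$, and the first term has bounded oscillation on $[t/2,t]$. So \eqref{liminf} gives $\Omega(t)\lesssim1+\log^+\Gamma^*(t)$ for $t\ge2t_1$. Since $J$ is bounded, Lemma \ref{J} yields
$$\Gamma^*(t)\lesssim(1+\log^+\Gamma^*(t))^{\nu+1}.$$
Hence $\Gamma^*$ is bounded, and so is $\Omega$.

By Lemma \ref{ell}, we now have $G(t,\cdot)\ge1-O(y^2)-o(1)$ on $[0,y\sqrt t+D]$. Inserting this in \eqref{bes} and letting $y\downarrow0$ gives $\limsup\Gamma\le c_\nu J_\infty$. Together with \eqref{liminf}, this proves (1).

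(2) We first show that
\begin{equation}\label{equiv}
\text{(L)}\iff\int^\infty xq(x)\,dx<\infty\iff W'(\infty)<\infty.
\end{equation}
By the substitution $\lambda=w(x)$, the middle condition is equivalent to
$$\int_0^1(1-k(\lambda))\,|\log\lambda|\,\frac{d\lambda}\lambda<\infty.$$
The integral $\int_0^1\rho(\lambda y)|\log\lambda|\,d\lambda/\lambda$ is of order $y$ for small $y$, and of order $(\log y)^2$ for large $y$. So \eqref{rho} gives the first equivalence. For the second, convexity gives $x\lesssim W(x)\lesssim xW'(x)$ for $x\ge1$. Hence \eqref{W} yields $xq\lesssim W''$ and $(\log W')'\lesssim xq$, which proves \eqref{equiv}.

If (L) holds, then (R) holds with $A=0$, and $W(x)\sim W'(\infty)x$. By (1), $m(t)-m_B(t)$ converges.

Suppose that (L) fails. Let $\tilde\psi\le\psi$ be obtained by restricting $n$ to $(0,y_0]$, with $y_0$ so large that $\tilde\psi(2)>0$. Let $\tilde\lambda\ge1$ be the positive zero of $\tilde\psi$. The normalized mechanism $\tilde\psi(\tilde\lambda\,\cdot)/\tilde\lambda$ satisfies (L). Its Heaviside solution $\tilde H$ satisfies $H\le\tilde\lambda\tilde H$ by comparison. By the case just treated,
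$$\limsup_{t\to\infty}H(t,m_B(t)+x)\lesssim xe^{-\sqrt2x},\qquad x\ge1.$$
If $m(t_j)\ge m_B(t_j)-a$ for some $a$ and some $t_j\to\infty$, then \eqref{KPPthm} gives $w(x+a)\lesssim xe^{-\sqrt2x}$. By convexity this forces $W'(\infty)<\infty$, contrary to \eqref{equiv}. Hence $m(t)-m_B(t)\to-\infty$. It follows from \eqref{KPPthm} and \eqref{sub} that $U_\phi(t,m_B(t))\to0$ for all $\phi\in\mathcal C_c^+$. Thus $X_t-m_B(t)\to0$ in probability.
\end{proof}

\end{document}
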